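# Division and roots in the semiring of finite relational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite dynamical systems (FDSs) form a semiring under disjoint union and direct product. So do nondeterministic systems (digraphs), automata and, more generally, finite relational structures. Lovász proved by counting that in all these semirings $k$-th roots are unique and structures with a loop can be cancelled. His proof does not say how to find the root or the quotient. We show that, for arbitrary finite structures, both problems reduce in polynomial time to graph isomorphism. They are therefore solvable in quasi-polynomial time, and already for graphs they are equivalent to graph isomorphism. We then classify all univariate polynomial equations $P(X)=B$ over digraphs. If $P$ is injective, or if its non-constant coefficients are balanced, the equation reduces to graph isomorphism. For every other fixed $P$, solvability is NP-complete. Over FDSs, in contrast, every fixed $P$ gives a polynomial-time problem. The main tool is an algorithm that finds the diagonal of an unlabelled product, one state at a time, using only isomorphism tests.

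***Keywords:*** finite dynamical systems; relational structures; direct product; cancellation; roots; graph isomorphism

## 1 Introduction

A finite dynamical system (FDS) is a self-map of a finite set. Running two systems side by side gives their product, and choosing between them gives their sum. Up to isomorphism, this defines a semiring [6]. The same operations make sense when a state may have several successors, when transitions depend on an input letter, and indeed for all finite relational structures.

A product is easy to compute, but hard to undo once the names of its states are erased. This leads to three inverse problems.

1. *Division*: given $A$ and $B$, find $X$ such that $AX=B$.
2. *Roots*: given $B$ and $k$, find $X$ such that $X^k=B$.
3. *Polynomial equations*: given $P=\sum_j A_jX^j$ and $B$, find $X$ such that $P(X)=B$.

Uniqueness of solutions has been understood since the work of Lovász [14, 15]. Roots are always unique, and so are quotients by a structure with a loop. Among digraphs, the cancellative ones are exactly those having a closed walk with one more forward arc than backward arcs. These results come from comparing homomorphism counts, and they suggest no algorithm other than exhaustive search.

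For deterministic systems, algorithms are known. Naquin and Gadouleau [17] divide dendrons (connected FDSs with a fixpoint) in polynomial time. Doré et al. [7] find connected quotients and roots. Porreca and Rolland [18] solve all injective, and even pseudo-injective, polynomial equations over FDSs. Gadouleau et al. [8] carry the characterisation of injective polynomials over to partial systems. These works unroll a system into trees and order the trees compatibly with the product, a method tied to determinism. Bridoux et al. [2] divide sums of cycles by any fixed sum of cycles in polynomial time.

Beyond deterministic systems, prime factorisation algorithms cover connected non-bipartite graphs [10] and digraphs satisfying strong connectivity hypotheses [11]. They rely on unique factorisation, which fails in general. Outside these classes, one finds hardness results [3, 12] and heuristics [4]. We know of no earlier efficient algorithm even for the square root of an arbitrary digraph.

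This paper makes four contributions.

1. For arbitrary finite relational structures, roots and quotients by a structure with a loop can be computed in polynomial time with an oracle for graph isomorphism. More generally, this holds for $P(X)=B$ whenever a non-constant coefficient of $P$ has a loop (Theorem 9). By Babai's theorem [1], these problems are solvable in quasi-polynomial time.
2. This is optimal, in that division and roots are themselves as hard as graph isomorphism (Proposition 10).
3. For digraphs, we obtain a complete dichotomy (Theorem 11). The equation $P(X)=B$ reduces to graph isomorphism if $P$ is injective or if its non-constant coefficients are balanced. This includes division by every cancellative digraph, with or without a loop. For every other fixed $P$, the problem is NP-complete.
4. The oracle is unnecessary for FDSs and for digraphs of bounded degree. Over FDSs, we solve *every* equation $P(X)=B$, injective or not, in time $f(\Lambda)\,n^{O(1)}$. Here $\Lambda$ is the least common multiple of the cycle lengths of the non-constant coefficients (Theorem 20).

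The idea is simplest for $B=X^2$. The diagonal of $X^2$ is a copy of $X$, so it is enough to find the diagonal, up to an automorphism of $B$. Isomorphism tests reveal multiplicative identities between the states of $B$, such as $(x,y)\cdot(x,y)=(x,x)\cdot(y,y)$. Linear algebra on these identities locates one diagonal state. Marking that state produces a structure which is again a square, so the step can be repeated.

Several ingredients are borrowed. Homomorphism counting, including Lemma 3 and the argument for Corollary 4, is due to Lovász. Marking is the individualisation technique of isomorphism testing. Our additive functions are Freiman homomorphisms [19]. Recovering a quotient from its extremal terms is also the principle behind the algorithms of [17, 18]. Digraphs twisted by a permutation were used to study cancellation in [9]. The case $P=C_2X$ of the NP-completeness result follows from a theorem of Lalonde [12].

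Section 2 gives the definitions. Section 3 extracts the diagonal, and Section 4 deduces the results on roots and division. Section 5 proves the dichotomy. Section 6 removes the oracle in special cases, and Section 7 lists further questions.

## 2 General definitions

Fix a finite signature of relation symbols of positive arity. A *structure* $A$ is a finite set $S_A$ of *states* together with one relation for each symbol, and $|A|=|S_A|$. A *digraph* is a structure with a single binary relation. An FDS is a digraph in which all out-degrees are $1$. The directed cycle of length $\ell$ is denoted $C_\ell$.

The sum $A+B$ is the disjoint union. The product $AB$ has state set $S_A\times S_B$, and a tuple belongs to a relation when both its projections do. A *loop* is a state $a$ such that $(a,\dots,a)$ belongs to every relation. Two states are adjacent if they occur in a common tuple. This defines *components*, and a structure is *connected* if it has exactly one component. We write $\hom(F,A)$ for the number of homomorphisms from $F$ to $A$, and $F\to A$ if there is one. Equations between structures are understood up to isomorphism.

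**Definition 1.** The *base* of a polynomial $P=\sum_{j=0}^dA_jX^j$ is the structure $A=A_1+\dots+A_d$.

Throughout, $A$ denotes the base of $P$ and is assumed non-empty. A polynomial is given as the list of its coefficients.

An algorithm is *efficient* if it runs in deterministic polynomial time with an oracle for graph isomorphism. By standard reductions, such an algorithm can test structures for isomorphism, even if they carry arbitrarily many extra unary relations. It can also find an isomorphism extending a given partial map, if one exists. By [1], an efficient algorithm can be run without oracle in time $\exp((\log n)^{O(1)})$.

When solving $P(X)=B$, we may assume that a solution exists. Indeed, we can stop the algorithm when it exceeds its time bound, and test its output $X'$ by checking $|P(X')|=|B|$ and then making one oracle call.

**Definition 2.** A *pointed structure* is a pair $(G,g)$ with $g\in S_G$. Its *type* $t(G,g)$ is the function that assigns to each connected pointed structure $(F,v)$ the number of homomorphisms $F\to G$ sending $v$ to $g$.

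A *structure over $A$* is a structure $Y$ with a homomorphism $\pi:Y\to A$. We call $\pi(y)$ the *label* of $y$ and $\pi^{-1}(a)$ the *fibre* of $a$. A *lift* of a homomorphism $f:F\to A$ is a homomorphism $f':F\to Y$ with $\pi f'=f$. An *isomorphism over $A$* is an isomorphism that preserves labels. The product $AX$ is a structure over $A$ through the first projection.

Types are multiplied pointwise, and $t(GH,(g,h))=t(G,g)\,t(H,h)$. We write $t(g)$ when $G$ is clear.

**Lemma 3** (Lovász).

(a) *Two structures over $A$ are isomorphic over $A$ if and only if every homomorphism from a connected structure to $A$ has equally many lifts to both. In particular, a structure $Y$ is determined by the numbers $\hom(F,Y)$ with $F$ connected.*

(b) *We have $t(G,g)=t(H,h)$ if and only if some isomorphism from the component of $g$ to the component of $h$ sends $g$ to $h$.*

*Proof.* (a) Suppose that the numbers of lifts to $Y$ and $Y'$ agree for connected $F$. By multiplicativity, they agree for all $F$. Sort the lifts of $f$ by their kernels. Their number is then a sum of numbers of injective lifts from the quotients of $F$ through which $f$ factors. By induction on $|F|$, the numbers of injective lifts agree too. So there are injective label-preserving homomorphisms $Y\to Y'$ and $Y'\to Y$, which are isomorphisms by finiteness. The converse is clear. For the last assertion, let $A$ be a single loop.

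(b) Quotients of connected structures are connected, so the same argument applies to the two pointed components. ∎

**Corollary 4.** *The following are equivalent:*

1. $P(X)=P(X')$;
2. $\hom(F,X)=\hom(F,X')$ *for every connected* $F\to A$;
3. $AX$ *and* $AX'$ *are isomorphic over* $A$.

*Proof.* For connected $F$, we have $\hom(F,P(X))=\sum_j\hom(F,A_j)\hom(F,X)^j$. This is strictly increasing in $\hom(F,X)$ if $F\to A$, and constant otherwise. Moreover, every $f:F\to A$ has $\hom(F,X)$ lifts to $AX$. Apply Lemma 3(a). ∎

## 3 Extracting the diagonal

By Corollary 4, $P(X)$ determines $AX$ over $A$. In this section we compute it. The states of $A_jX^j$ of the form $(a,x,\dots,x)$, abbreviated $(a,x^j)$, induce a copy of $A_jX$. We first show how to select one such state, and then how to iterate.

### 3.1 Selecting one state

Let $\Omega$ be a finite list of pointed structures, and let $U_1,\dots,U_d,V$ be disjoint sublists. Suppose there are a finite set $Z$, types $\xi_x$ for $x\in Z$, and a bijection
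$$\bigsqcup_{j=1}^dU_j\times Z^j\longrightarrow V,\qquad(u,x_1,\dots,x_j)\longmapsto[u,x_1,\dots,x_j],$$
such that
$$t[u,x_1,\dots,x_j]=t(u)\,\xi_{x_1}\cdots\xi_{x_j}.$$
The algorithm is given the lists, but not $Z$, the types $\xi_x$ or the bijection. Suppose also that one of the following conditions holds.

* **(H1)** Only one of the lists $U_j$ is non-empty.
* **(H2)** For all $j$, $u\in U_j$, $x\in Z$ and $1\le l\le j$, some member of $\Omega$ has type $t(u)\xi_x^l$.

**Lemma 5** (Selection lemma). *Let $a\in U_i$ and $\Delta=\{[a,x^i]:x\in Z\}$. Given $a$ and a proper subset $D$ of $\Delta$, one can efficiently find a member of $V$ with the same type as some member of $\Delta\setminus D$.*

*Proof.* The proof has four steps.

**Replacing types by numbers.** An *identity* is a quadruple $(p,q,r,s)\in\Omega^4$ with $t(p)t(q)=t(r)t(s)$. By Lemma 3(b), the oracle lists all identities. Call $\Phi\subseteq\Omega$ *closed* if $p,q\in\Phi$ implies $r,s\in\Phi$ for every identity. Call $\lambda:\Phi\to\mathbb R$ *additive* if $\lambda(p)+\lambda(q)=\lambda(r)+\lambda(s)$ for every identity inside $\Phi$.

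For each $v\in V$, compute the least closed set $\Phi_v$ containing $a$ and $v$. For each distinct set $\Phi$ obtained, use Gaussian elimination to compute an integer-valued basis $\lambda_1,\lambda_2,\dots$ of the space of additive functions. Let $M$ bound their absolute values, and put $\lambda_\Phi=\sum_k(4M+1)^k\lambda_k$. This function has polynomial bit length. If $\lambda_\Phi(p)=\lambda_\Phi(q)$, then $\lambda(p)=\lambda(q)$ for every additive $\lambda$ on $\Phi$.

We claim that
$$\Phi_v=\Phi_{v'}=\Phi\ \text{ and }\ \lambda_\Phi(v)=\lambda_\Phi(v')\quad\Longrightarrow\quad t(a)t(v)=t(a)t(v').\tag{1}$$
Fix a connected pointed structure, and let $\chi(\omega)$ be the value of $t(\omega)$ on it. The set $\{\omega:\chi(\omega)>0\}$ is closed. So if either $\chi(a)\chi(v)$ or $\chi(a)\chi(v')$ is positive, then $\chi$ is positive on $\Phi$. In that case $\log\chi$ is additive on $\Phi$, whence $\chi(v)=\chi(v')$. This proves (1).

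**Additive functions respect the hidden product.** Fix one of the sets $\Phi$. Put $\mu=\exp\lambda_\Phi$ on $\Phi$, and $\mu=0$ elsewhere. Then $\mu(a)>0$, and $\mu(p)\mu(q)=\mu(r)\mu(s)$ for every identity. Let $\rho(x)=(\mu[a,x^i]/\mu(a))^{1/i}$. We claim that
$$\mu[u,x_1,\dots,x_j]=\mu(u)\,\rho(x_1)\cdots\rho(x_j).\tag{2}$$

Exchanging some $x_k$ in $[u,x_1,\dots,x_j]$ with some $y_l$ in $[u,y_1,\dots,y_j]$ gives an identity. Write $j$ copies of $(x_1,\dots,x_j)$ as the rows of a square array, and transpose the array by such exchanges. This gives
$$\mu[u,x_1,\dots,x_j]^j=\prod_{l=1}^j\mu[u,x_l^j].$$
It therefore suffices to prove $\mu[u,x^j]=\mu(u)\rho(x)^j$.

Under (H1) we have $j=i$, and this follows from $t[u,x^i]\,t(a)=t(u)\,t[a,x^i]$.

Under (H2), choose $u_l\in\Omega$ of type $t(u)\xi_x^l$, with $u_0=u$ and $u_j=[u,x^j]$. Choose also $a_1\in\Omega$ of type $t(a)\xi_x$. The identities $t(u_{l+1})t(a)=t(u_l)t(a_1)$ give
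$$\mu[u,x^j]=\mu(u)\bigl(\mu(a_1)/\mu(a)\bigr)^j.$$
The case $u=a$ shows that $\mu(a_1)/\mu(a)=\rho(x)$. This proves (2).

**Computing the values on the diagonal.** Consider the following polynomials in $z$, with rational exponents:
$$\alpha_j=\sum_{u\in U_j\cap\Phi}z^{\lambda_\Phi(u)},\qquad\beta=\sum_{v\in V\cap\Phi}z^{\lambda_\Phi(v)},\qquad\eta=\sum_{\delta\in\Delta\cap\Phi}z^{(\lambda_\Phi(\delta)-\lambda_\Phi(a))/i}.$$
By (2), $\sum_j\alpha_j\eta^j=\beta$. We know $\beta$ and the $\alpha_j$, and $\alpha_i\neq0$.

We recover the monomials of $\eta$, with multiplicity, by decreasing exponent. Let $\eta'$ be the sum of those found so far. If $\sum_j\alpha_j\eta'^j=\beta$, we are done. Otherwise, let $w=\deg(\eta-\eta')$. Since all coefficients are nonnegative,
$$\deg\Bigl(\beta-\sum_j\alpha_j\eta'^j\Bigr)=\max_{j:\,\alpha_j\neq0}\bigl(\deg\alpha_j+(j-1)\deg\eta+w\bigr).$$
At the first step, $w=\deg\eta$, so $w=\min_{j:\,\alpha_j\ne0}(\deg\beta-\deg\alpha_j)/j$. At later steps, $\deg\eta$ is known and the formula again gives $w$. Each product $\alpha_j\eta'^j$ has at most $|V|$ terms, so this takes polynomial time.

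We now know the multiset of values of $\lambda_\Phi$ on $\Delta\cap\Phi$. Removing the values on $D\cap\Phi$ leaves the multiset $\mathcal M_\Phi$ of its values on $(\Delta\setminus D)\cap\Phi$.

**Choosing the output.** Some $\mathcal M_\Phi$ is non-empty, because $D\ne\Delta$. Choose such a set $\Phi$ minimal for inclusion among the $\Phi_v$, and choose $m\in\mathcal M_\Phi$. There exists $\delta=[a,x^i]\in(\Delta\setminus D)\cap\Phi$ with $\lambda_\Phi(\delta)=m$. We have $\Phi_\delta\subseteq\Phi$, so $\Phi_\delta=\Phi$ by minimality. Hence $\delta$ belongs to the computable set
$$W=\{v\in V:\Phi_v=\Phi,\ \lambda_\Phi(v)=m\}.$$
By (1), $t(a)t(v)=t(a)t(\delta)$ for all $v\in W$. Multiplying by $\xi_x^i$ gives $t(\delta)t(v)=t(\delta)^2$. The list of identities therefore yields some $v_0\in W$ such that $t(v_0)t(v)=t(v_0)^2$ for all $v\in W$. For any such $v_0$,
$$t(v_0)^2=t(v_0)t(\delta)=t(\delta)^2.$$
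So $t(v_0)=t(\delta)$, and we return $v_0$. ∎

### 3.2 Marking states

Assume for now that $A_0$ is empty, and let $\phi:P(X)\to B$ be an isomorphism. The algorithm knows neither $X$ nor $\phi$. For $a\in S_{A_j}$ and $x\in S_X$, we call $b=\phi(a,x^j)$ a *diagonal state with label $a$*.

To *mark* $b$ is to add a new unary symbol to the signature, interpreted as $\{a\}$ in $A$, as $\{x\}$ in $X$ and as $\{b\}$ in $B$. In $P(X)$, the new relation is exactly $\{(a,x^j)\}$. So $\phi$ remains an isomorphism. To update $P$ and $B$, the algorithm only needs to know $a$ and $b$. Types always refer to the current signature.

**Lemma 6.** *Suppose that $b\in S_B$ has the same type as a diagonal state $\delta$ with label $a$. Then $b$ and $\delta$ carry the same marks. Moreover, $\phi$ can be changed so that $b$ becomes a diagonal state with label $a$, while the preimages of the marked states are unchanged.*

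*Proof.* By Lemma 3(b), some isomorphism between their components sends $\delta$ to $b$. It extends to an automorphism $\gamma$ of $B$, which exchanges the two components if they are distinct. Every automorphism fixes the marked states. Replace $\phi$ by $\gamma\phi$. ∎

Thus the output of the selection lemma can always be marked. For a monomial $P$, condition (H1) holds and we could finish at once. For a general polynomial, the next lemma supplies the auxiliary structures required by (H2).

**Lemma 7.** *Given $P$, $B$, a state $a_0$ of $A_j$ and a diagonal state $b_0=\phi(a_0,x_0^j)$, one can efficiently compute pointed structures of types $t(a_0)t(x_0)^l$ for $1\le l\le j$. Each of them is isomorphic to an induced substructure of $B$.*

*Proof.* The input may already carry marks. In this proof, "marked" refers only to new marks, which are erased at the end.

Given a relation symbol $R$ and two positions $p,q$, let $N(g)$ be the set of $q$-th entries of the tuples of $R$ whose $p$-th entry is $g$. We call $N$ a *neighbourhood operator*. For a diagonal state $b=\phi(a,x^j)$, we have
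$$N(b)=\phi\bigl(N(a)\times N(x)^j\bigr).$$
If $N(a)\neq\varnothing$, we can therefore compute $|N(x)|=(|N(b)|/|N(a)|)^{1/j}$.

Mark $b_0$, and repeat the following step as long as possible. Find a marked state $b=\phi(a,x^j)$, an operator $N$ and a state $a'\in N(a)$ such that the set $D$ of marked states of $N(b)$ with label $a'$ has fewer than $|N(x)|$ elements. Apply Lemma 5 to $a'$ and $D$, with
$$U_j=\{(A,u):u\in N(a)\},\qquad V=\{(B,v):v\in N(b)\},\qquad\Omega=U_j\sqcup V,\qquad Z=N(x).$$
Condition (H1) holds. By Lemma 6, the state returned is unmarked, and we may mark it with label $a'$.

The process stops after at most $|B|$ steps. Consider the set of pairs $(a,x)$ such that $\phi(a,x^j)$ is marked. It grew from $(a_0,x_0)$ along adjacencies of $A_jX$, and it is now closed under all neighbourhood operators. It is therefore the component $K$ of $(a_0,x_0)$ in $A_jX$. So the marked states induce a copy of $K$, whose labels we know.

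Form the substructure of $K^l$ induced on the tuples whose entries all have the same label. It is a copy of the substructure of $A_jX^l$ induced on
$$\{(a,x_1,\dots,x_l):(a,x_k)\in S_K\text{ for all }k\}.$$
This set contains the component of $(a_0,x_0^l)$, because each projection $A_jX^l\to A_jX$ maps that component into $K$. So the tuple $(b_0,\dots,b_0)$ has the required type. Finally, repeating the last coordinate embeds $A_jX^l$ into $A_jX^j$ as an induced substructure. In particular, the output has at most $|B|$ states and can be built in polynomial time. ∎

**Theorem 8** (Diagonal extraction). *Given any polynomial $P$ and a structure $B=P(X)$, with $X$ unknown, one can efficiently compute a structure isomorphic to $AX$ over $A$.*

*Proof.* Using the oracle, delete from $B$ a set of components forming a copy of $A_0$. We may then assume that $A_0$ is empty. Compute $|X|$ from $|B|=\sum_j|A_j||X|^j$. While some state $a$ of $A$ labels fewer than $|X|$ marked states, perform the following step.

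Run the algorithm of Lemma 7 on every pair $(a_0,b_0)\in S_A\times S_B$, using copies of the current marked structures. Abandon any run that fails or exceeds its time bound. Let $U_j$ list the pointed structures $(A,u)$ with $u\in S_{A_j}$, and let $V$ list all the $(B,v)$. Let $\Omega$ consist of these lists and of all the outputs of the runs, and let $Z=S_X$.

The runs on the pairs $(u,\phi(u,x^j))$ ensure (H2). The other runs may add irrelevant members to $\Omega$, which Lemma 5 allows. Apply Lemma 5 to $a$ and to the set $D$ of marked states with label $a$. By Lemma 6, the state returned is unmarked, and we mark it with label $a$.

After $|A||X|\le|B|$ steps, the marked states are exactly the diagonal states for some isomorphism $\phi$. With their labels, they induce $\sum_jA_jX=AX$ over $A$. ∎

## 4 Roots and division by structures with a loop

**Theorem 9.** *Over any finite relational signature, there is an efficient algorithm that, given $B$ and a polynomial $P$ whose base has a loop, finds the unique solution of $P(X)=B$ or reports that there is none. In particular, this applies to $X^k=B$, and to $AX=B$ when $A$ has a loop.*

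*Proof.* Compute $AX$ over $A$ by Theorem 8. The fibre of a loop induces a copy of $X$. Uniqueness follows in the same way from Corollary 4. ∎

Finite algebras are covered by replacing each operation with its graph. For instance, every non-empty finite semigroup has an idempotent, which is a loop. So one can decide in quasi-polynomial time whether one finite semigroup is a direct factor of another.

The next result shows that the use of the oracle is unavoidable.

**Proposition 10.** *Graph isomorphism reduces in polynomial time to the solvability of $(C_1+C_1)X=B$ over digraphs, and to the solvability of $X^k=B$ for each fixed $k\ge2$.*

*Proof.* It suffices to compare connected, reflexive, symmetric digraphs $G$ and $H$. Products of such digraphs are connected. Clearly $G+H$ is divisible by $C_1+C_1$ if and only if $G=H$.

Let $B=G^k+(2^k-1)H^k$. If $G=H$, then $B=(G+G)^k$. Conversely, suppose $B=X^k$. Then $X$ is reflexive and symmetric, and has exactly two components $X_1,X_2$. Two of the components $X_1^k$, $X_1^{k-1}X_2$, $X_2^k$ of $B$ must be isomorphic. Corollary 4 then gives $X_1=X_2$. So all components of $B$ are isomorphic, whence $G^k=H^k$ and $G=H$. ∎

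## 5 A dichotomy for digraphs

A *walk* in a digraph may traverse an arc forwards, with sign $+$, or backwards, with sign $-$. Its *net length* is the number of forward steps minus the number of backward steps. In a connected digraph, the net lengths of the closed walks at any state form a subgroup $q\mathbb Z$, and $q\ge0$ is called the *period*. A connected digraph maps to $C_\ell$ if and only if $\ell$ divides its period.

Let $L(A)$ be the set of non-zero periods of the components of $A$. We call $A$ *balanced* if $L(A)=\varnothing$. Lovász [15, Theorem 8] proved that a digraph fails to be cancellative exactly when it maps to a sum of directed cycles of prime lengths, that is, when $1\notin L(A)$. By Corollary 4, $P$ is therefore injective on digraphs if and only if $1\in L(A)$.

**Theorem 11.** *Let $P$ be a polynomial over digraphs, with base $A$.*

1. *If $1\in L(A)$ or $L(A)=\varnothing$, then $P(X)=B$ can be solved efficiently, even when $P$ is part of the input.*
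2. *For every other fixed $P$, deciding whether $P(X)=B$ has a solution is NP-complete.*

Part 1 follows from Lemmas 13 and 14 below. In part 2, membership in NP is clear since $|X|\le|B|$, and hardness follows from Lemmas 16 and 18.

### 5.1 The tractable cases

A *chain* consists of sets $Y_0,\dots,Y_m$ and, for each $1\le s\le m$, a sign and a set of arcs. These arcs go from $Y_{s-1}$ to $Y_s$ if the sign is $+$, and from $Y_s$ to $Y_{s-1}$ otherwise. A chain is *forward* if all its signs are $+$. A *run* is a maximal sequence of consecutive equal signs.

A *trivialisation* is a family of bijections $\theta_s:Y_s\to S_X$ that turns each of the $m$ arc sets into the arc set of $X$. An isomorphism of forward chains is a family of bijections between corresponding sets that preserves arcs and non-arcs. The oracle finds such an isomorphism if one exists, even when one of the bijections is prescribed.

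By Theorem 8, we know $AX$ over $A$. Taking copies of the fibres along a walk of $A$ gives a chain. This chain has a trivialisation, which is unknown to the algorithm.

**Lemma 12** (Zigzag lemma). *Let $r\ge1$, and let $Y_0,\dots,Y_{3r}$ be a chain with signs $+^r-^r+^r$ and an unknown trivialisation $\theta$. One can efficiently compute a forward chain with $r$ steps from $Y_0$ to $Y_{3r}$ that has a trivialisation beginning with $\theta_0$ and ending with $\theta_{3r}$.*

*Proof.* Consider the forward chains
$$U=(Y_0,\dots,Y_r),\qquad M=(Y_{2r},Y_{2r-1},\dots,Y_r),\qquad W=(Y_{2r},\dots,Y_{3r}).$$
Since $\theta$ exists, there are isomorphisms $\alpha:M\to U$ with $\alpha_r=\mathrm{id}$ and $\beta:M\to W$ with $\beta_0=\mathrm{id}$. Find any such pair. Return $M$, with its first set renamed by $\alpha_0$ and its last set renamed by $\beta_r$.

To check this, identify every $Y_s$ with $S_X$ through $\theta$. The three chains then coincide, and $\alpha$ and $\beta$ are automorphisms of this chain. So $(\alpha_s\beta_s)_s$ is a trivialisation of $M$. Its first map is $\alpha_0$ and its last map is $\beta_r$. After the renaming, these become $\theta_0$ and $\theta_{3r}$. ∎

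Reading the chain backwards, we can likewise replace $-^r+^r-^r$ by $-^r$. So a chain can be shortened whenever some run lies between two runs that are at least as long. This preserves the net length, and it preserves the trivialisation outside the replaced segment and at its ends.

**Lemma 13.** *If $1\in L(A)$, then $X$ can be computed efficiently from $AX$ over $A$.*

*Proof.* We first find a closed walk of net length $1$. Fix a rooted spanning tree of a component of period $1$. Each arc, closed up through the tree, gives a closed walk at the root with fewer than $2|A|$ steps. The net lengths of these walks generate $\mathbb Z$. Choose one of net length $\pm q\ne0$. Breadth-first search in $\mathbb Z/q$ finds fewer than $q$ of the walks whose net lengths add up to $1$ modulo $q$. Adding $O(|A|)$ traversals of the chosen walk, in the appropriate direction, makes the net length exactly $1$.

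The corresponding chain is cyclic, with $Y_m=Y_0$ and $\theta_m=\theta_0$. While it has at least four runs in the cyclic sense, apply Lemma 12 around a shortest run. Up to rotation, we end with the signs $+^{r+1}-^r$ for some $r\ge0$.

Find an isomorphism of forward chains
$$\beta:(Y_{2r+1},Y_{2r},\dots,Y_{r+1})\longrightarrow(Y_1,\dots,Y_{r+1})\qquad\text{with }\beta_r=\mathrm{id}.$$
One exists because of $\theta$. Since $Y_{2r+1}=Y_0$, the map $\beta_0$ goes from $Y_0$ to $Y_1$. Return the digraph on $Y_0$ that has an arc $(y,y')$ whenever the first step of the chain has the arc $(y,\beta_0y')$.

To check this, identify every $Y_s$ with $S_X$ through $\theta$, and let $E$ be the arc set of $X$. Let $X_s$ be the digraph with arcs $\{(y,y'):(y,\beta_sy')\in E\}$. The output is $X_0$, and $X_r=X$. For $s<r$, since $\beta$ is an isomorphism of chains,
$$(y,\beta_sy')\in E\iff(\beta_sy,\beta_{s+1}\beta_sy')\in E.$$
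Thus $\beta_s$ is an isomorphism from $X_s$ to $X_{s+1}$, and the output is isomorphic to $X$. ∎

**Lemma 14.** *If $A$ is balanced, then from $AX$ over $A$ one can efficiently compute some $X'$ with $P(X')=P(X)$.*

*Proof.* Each component of $A$ has a height function with minimum $0$ that increases by $1$ along every arc. Let $h$ be the largest height, and let $I_h$ be the directed path with $h$ arcs. Then $A\to I_h$. By Corollary 4, applied to $I_hX$ and then to $P$, it suffices to find $X'$ with $I_hX'=I_hX$. If $h=0$, any digraph with $|X|$ states will do.

Otherwise, take the chain of a walk from height $0$ to height $h$ with no repeated state. The partial sums of its signs lie in $[0,h]$. Suppose that it has more than one run. The first run is then at least as long as the second, and the last run is at least as long as the one before it. So Lemma 12 applies around a shortest inner run, and the partial sums remain in $[0,h]$. We end with a forward chain $Y_0,\dots,Y_h$, which is a copy of $I_hX$.

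Find an isomorphism $\gamma:(Y_0,\dots,Y_{h-1})\to(Y_1,\dots,Y_h)$. Let $X'$ be the digraph on $Y_0$ that has an arc $(y,y')$ whenever $(y,\gamma_0y')$ is an arc of the chain. Identify $Y_s$ with $Y_0$ through $\gamma_{s-1}\cdots\gamma_0$. Since $\gamma$ carries each step of the chain to the next, every step becomes the arc set of $X'$. So the chain is also a copy of $I_hX'$. ∎

### 5.2 The hard cases

Fix $P$ such that $L=L(A)$ is non-empty and $1\notin L$. We write $\sim$ for conjugacy in a group.

**Definition 15.** A family $(\tau_\ell)_{\ell\in L}$ in a group is *coherent* if $\tau_\ell^{q/\ell}\sim\tau_{\ell'}^{q/\ell'}$ whenever $q$ is a common multiple of $\ell$ and $\ell'$. A *common root* of the family is an element $\sigma$ with $\sigma^\ell\sim\tau_\ell$ for all $\ell\in L$.

**Lemma 16.** *Given a finite poset $G$ and a coherent family in $\operatorname{Aut}(G)$, one can construct in polynomial time a digraph $B$ such that $P(X)=B$ is solvable if and only if the family has a common root.*

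*Proof.* **Construction.** We assign an automorphism $g_e$ of $G$ to each arc $e$ of $A$. On a component of period $\ell>0$, fix a homomorphism to $C_\ell$. Put $g_e=\tau_\ell$ on the preimages of one chosen arc of $C_\ell$. Put $g_e=1$ on all other arcs, including those of balanced components.

The *holonomy* of a walk is the composition of the maps $g_e^{\pm1}$ along it. In a component of period $\ell>0$, a closed walk of net length $k\ell$ has holonomy $\tau_\ell^k$.

Let $Y$ be the digraph over $A$ with states $S_A\times G$, in which $(a,x)\to(a',y)$ when $e=(a,a')$ is an arc and $g_ex\le y$. Similarly, let $B_j$ have states $S_{A_j}\times G^j$, with the same inequality required in each of the $j$ coordinates. Put $B=A_0+B_1+\dots+B_d$.

**Counting homomorphisms.** Let $F$ be connected of period $q$, and let $f:F\to A$. The lifts of $f$ to $Y$ correspond to the maps $s:S_F\to G$ with $g_{f(e)}s(v)\le s(v')$ for every arc $e=(v,v')$.

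Fix a rooted spanning tree of $F$, and let $n_e\in q\mathbb Z$ be the net length of the closed walk formed by $e$ and the tree. Substitute $s(v)=h_vs'(v)$, where $h_v$ is the holonomy of the image of the tree path from the root to $v$.

If $q=0$, the constraints become $s'(v)\le s'(v')$. If $q>0$, then $f$ maps into a component whose period $\ell$ divides $q$, and the constraints become
$$\kappa^{n_e/q}s'(v)\le s'(v'),\qquad\text{where }\kappa=\tau_\ell^{q/\ell}.\tag{3}$$
The number of solutions of (3) depends only on $F$ and on the conjugacy class of $\kappa$. By coherence, the number of lifts is therefore a number $c(F)$ independent of $f$. Hence
$$\hom(F,B)=\hom(F,A_0)+\sum_{j\ge1}\hom(F,A_j)\,c(F)^j,$$
where the sum is $0$ if $F\not\to A$. As in Corollary 4, the following are then equivalent:

* $P(X)=B$;
* $\hom(F,X)=c(F)$ for every connected $F\to A$;
* $AX$ is isomorphic to $Y$ over $A$.

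**From a common root to a solution.** Let $\sigma$ be a common root. Let $X$ be the digraph on $G$ with $x\to y$ when $\sigma x\le y$. The same substitution, with $\sigma$ on every arc, counts the homomorphisms $F\to X$. It gives the same constraints if $q=0$, and the system (3) with $\sigma^q$ in place of $\kappa$ if $q>0$. Since $\sigma^q\sim\kappa$, we get $\hom(F,X)=c(F)$.

**From a solution to a common root.** We use the following observation. If two permutations $\alpha,\beta$ of $G$ satisfy $x\le y\iff\alpha x\le\beta y$, then $\alpha=\beta\in\operatorname{Aut}(G)$. Indeed, $z\le\beta\alpha^{-1}z$ for all $z$, which forces $\beta\alpha^{-1}=1$ in a finite poset.

An isomorphism from $AX$ to $Y$ over $A$ consists of bijections $\theta_a:S_X\to G$ such that, for each arc $e=(a,a')$,
$$x\to y\text{ in }X\iff g_e\theta_ax\le\theta_{a'}y.$$
Comparing two arcs $e=(a,a')$ and $e'=(b,b')$, the observation gives
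$$g_{e'}\theta_b(g_e\theta_a)^{-1}=\theta_{b'}\theta_{a'}^{-1}\in\operatorname{Aut}(G).$$
So $\sigma=\theta_{a'}^{-1}g_e\theta_a$ does not depend on $e$. Moreover, $\theta_b\theta_a^{-1}\in\operatorname{Aut}(G)$ whenever $a$ and $b$ are both tails of arcs, or both heads of arcs.

Since $A$ is not balanced, some state $a^*$ is both a head and a tail. Identify $S_X$ with $G$ through $\theta_{a^*}$. Then $\theta_a\in\operatorname{Aut}(G)$ for every non-isolated $a$, and so $\sigma\in\operatorname{Aut}(G)$. In a component of period $\ell$, compose the maps $g_e=\theta_{a'}\sigma\theta_a^{-1}$ along a closed walk of net length $\ell$ based at $a$. This gives $\tau_\ell=\theta_a\sigma^\ell\theta_a^{-1}$. ∎

It remains to show that the existence of a common root is hard to decide. When $\gcd L=1$, we need the following gadget. Its alternating sums are similar to those used in [17] to refute cancellation.

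**Lemma 17.** *Let $p_1<\dots<p_m$ be primes, with $m\ge2$, and let $Q$ be their product. There exist $N$ and permutations $y_0,y_1,y_2$ of $N$ points, of orders dividing $Q$, with the following properties.*

(a) *For $k\in\{1,2\}$, we have $y_k^n\sim y_0^n$ whenever $n$ is divisible by some $p_{k'}$ with $k'\ne k$.*

(b) *No permutation $y$ of order dividing $Q$ satisfies $y^{p_1}\sim y_1^{p_1}$, $y^{p_2}\sim y_2^{p_2}$, and $y^{p_k}\sim y_0^{p_k}$ for all $k\ge3$.*

*Proof.* If $m=2$, take $N=p_2$. Let $y_0$ be the identity, $y_1$ a $p_2$-cycle and $y_2$ a $p_1$-cycle. Then (a) is clear. If $y^{p_1}\sim y_1^{p_1}$, then $y$ is a $p_2$-cycle, so $y^{p_2}=1\not\sim y_2^{p_2}$.

Let $m\ge3$. For $y$ of order dividing $Q$ and $S\subseteq\{1,\dots,m\}$, let $Q\,n_y(S)$ be the number of points on cycles of length $\prod_{k\in S}p_k$. Every function with nonnegative integer values is of the form $n_y$.

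Call a function $\delta$ *$k$-alternating* if $\delta(S)+\delta(S\cup\{k\})=0$ for all $S\not\ni k$. Then $y^{p_k}\sim y'^{p_k}$ if and only if $n_y-n_{y'}$ is $k$-alternating.

Let $n_{y_0}$ be the indicator function of the sets of odd size. For $k=1,2$, let $n_{y_k}=n_{y_0}+\delta_k$, where $\delta_k(S)=(-1)^{|S|}$ if $k\notin S$, and $\delta_k(S)=0$ otherwise. These three functions are nonnegative and have the same sum. Since $\delta_k$ is $k'$-alternating for every $k'\neq k$, (a) holds.

Suppose that $y$ contradicts (b). Then $n_y-n_{y_0}-\delta_1-\delta_2$ is $k$-alternating for every $k$, so it equals $c\,(-1)^{|S|}$ for some rational $c$. This gives $n_y(\{1,2\})=c$ and $n_y(\{3\})=-1-c$, which cannot both be nonnegative. ∎

**Lemma 18.** *It is NP-hard to decide whether a coherent family $(\tau_\ell)_{\ell\in L}$ of automorphisms of a finite poset has a common root.*

*Proof.* We reduce from colouring a graph $H$ with a fixed number of colours, at least $3$. Orient the edges of $H$ arbitrarily. Let $Z$ be a finite abelian group and $N$ an integer, both chosen below as functions of $L$. For $c\in Z^{V(H)}$ and an edge $e=(u,v)$, write $c_e=c_u-c_v$.

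**The group.** We build a structure in the style of [5]. Its states are the *points* $(v,s)\in V(H)\times Z$, the *slots* $(e,s)\in E(H)\times Z$, and $N$ *leaves* for each slot. Its relations are:

* the unary relations $\{v\}\times Z$ and $\{e\}\times Z$;
* for each non-zero $z\in Z$, the set of pairs $((v,s),(v,s+z))$;
* the set of triples $((u,s),(v,s'),(e,s-s'))$ with $e=(u,v)$;
* the set of pairs formed by a leaf and its slot.

An automorphism is specified by two choices. The first is a *shift* $c\in Z^{V(H)}$, which sends $(v,s)$ to $(v,s+c_v)$ and $(e,s)$ to $(e,s+c_e)$. The second is an arbitrary bijection from the leaves of each slot to the leaves of its image. The shift is a homomorphism to an abelian group, so it is invariant under conjugation.

To obtain a poset, take the states as minimal elements and number the relations. For each tuple $(x_1,\dots,x_r)$ of the $k$-th relation, add a totally ordered set of $k+3$ new elements, whose $s$-th element lies above $x_s$ for $s\le r$. Every tuple has distinct entries, so each added set determines its relation and its tuple. The poset therefore has the same automorphism group.

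**First case: $g=\gcd L>1$.** Let $p$ be a prime dividing $g$, and let $q$ be the largest power of $p$ dividing $g$. Take $Z=(\mathbb Z/q)^2$ and $N=p$.

A *rotation* is an automorphism of shift $0$ that acts as a $p$-cycle on the leaves of every slot. The rotations form one conjugacy class. Fix a rotation $\tau$ and put $\tau_\ell=\tau^{\ell/g}$. This family is coherent. We show that it has a common root if and only if $H$ is $p^2$-colourable.

A proper colouring gives a shift $c$ with $c_e\not\equiv0\pmod p$ for all $e$. Every orbit of slots under $c$ then has size $q$. Choose $\sigma$ of shift $c$ so that going once around any such orbit acts on the leaves as a $p$-cycle. Then $\sigma^q$ is a rotation. So is $\sigma^g$, since $p\nmid g/q$. Hence $\sigma$ is a common root.

Conversely, let $\sigma$ be a common root, of shift $c$. Choose $\ell\in L$ with $p\nmid\ell/g$, so that $\sigma^\ell$ is a rotation. Suppose that some $c_e$ has order $o<q$. Then $\sigma^o$ fixes the slot $(e,0)$, and $p$ divides $\ell/o$. So $\sigma^\ell$ acts on the leaves of that slot as the $p$-th power of a permutation of $p$ points, which is never a $p$-cycle. Thus every $c_e$ has order $q$, and $c$ modulo $p$ is a proper colouring.

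**Second case: $\gcd L=1$.** Choose an inclusion-minimal set of primes $p_1<\dots<p_m$ such that $J(\ell)=\{k:p_k\mid\ell\}$ is non-empty for every $\ell\in L$. This is possible since $1\notin L$, and $m\ge2$ since $\gcd L=1$. By minimality, for each $k$ there is some $\ell_k\in L$ with $J(\ell_k)=\{k\}$.

Take $Z=\mathbb Z/3$, and take $Q,N,y_0,y_1,y_2$ from Lemma 17. For $k=0,1,2$, let $\sigma_k$ have shift $0$, and act as $y_k$ on the leaves of the slots $(e,0)$ and as $y_0$ on the leaves of every other slot. Put
$$\tau_\ell=\begin{cases}\sigma_1^\ell&\text{if }J(\ell)=\{1\},\\\sigma_2^\ell&\text{if }J(\ell)=\{2\},\\\sigma_0^\ell&\text{otherwise.}\end{cases}$$
Let $q$ be a common multiple of $\ell,\ell'\in L$. If they fall in the same case, then $\tau_\ell^{q/\ell}=\tau_{\ell'}^{q/\ell'}$. Otherwise, both powers are conjugate to $\sigma_0^q$ by Lemma 17(a). So the family is coherent. We show that it has a common root if and only if $H$ is $3$-colourable.

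Let $c$ be a proper colouring with values in $Z$. Let $\sigma$ have shift $0$ and act as $y_1$, $y_2$ and $y_0$ on the leaves of $(e,0)$, $(e,c_e)$ and $(e,-c_e)$ respectively. By Lemma 17(a), $\sigma^\ell\sim\tau_\ell$ for all $\ell$. The conjugating automorphism has shift $c$ if $J(\ell)=\{2\}$, and shift $0$ otherwise.

Conversely, let $\sigma$ be a common root. For all $\ell\in L$, the power $\sigma^\ell$ has shift $0$ and $\sigma^{Q\ell}=1$. Since $\gcd L=1$, it follows that $\sigma$ has shift $0$ and $\sigma^Q=1$. For $k=1,2$, write $\sigma^{\ell_k}=\gamma_k\tau_{\ell_k}\gamma_k^{-1}$, and let $c^{(k)}$ be the shift of $\gamma_k$.

Suppose that $c^{(1)}_e=c^{(2)}_e$ for some edge $e$, and let $y$ be the action of $\sigma$ on the leaves of $(e,c^{(1)}_e)$. Then $y^{\ell_k}\sim y_k^{\ell_k}$ for $k=1,2$, and $y^{\ell_k}\sim y_0^{\ell_k}$ for $k\ge3$. Since $\gcd(\ell_k,Q)=p_k$, the $\ell_k$-th and $p_k$-th powers of a permutation of order dividing $Q$ are conjugate. This contradicts Lemma 17(b). So $c^{(1)}-c^{(2)}$ is a proper colouring. ∎

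## 6 Polynomial-time algorithms without the oracle

**Proposition 19.** *Suppose that $B$ and the coefficients of $P$ are digraphs of out-degree at most $1$, or digraphs whose in- and out-degrees are bounded by a constant. Then the algorithms of Theorem 8 and Theorem 11(1) run in polynomial time without oracle.*

*Proof.* Discard every output of Lemma 7 whose maximum in- or out-degree exceeds that of $B$. The outputs needed for (H2) survive, as they are copies of induced substructures of $B$. In the final test of $P(X')=B$, compare maximum degrees first.

Every other query concerns components of the input, products of two members of $\Omega$, or forward chains of fibres. So all queries concern coloured digraphs of out-degree at most $1$ in the first case, and of bounded degree in the second. In the first case, each component is a tree or a cycle of trees, and isomorphism is decided by comparing trees and trying all rotations. In the second case, it is decided by Luks's algorithm [16]. ∎

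This recovers the polynomial-time solution of injective equations over FDSs [18]. Since Theorem 8 does not require injectivity, it also gives more: the hard side of Theorem 11 disappears for deterministic systems. We write $\vee$ for lcm and $\wedge$ for gcd.

**Theorem 20.** *Let $B$ and the coefficients of $P$ be FDSs, let $n$ be the size of the input, and let $\Lambda$ be the least common multiple of the cycle lengths of $A$. One can find an FDS $X$ with $P(X)=B$, or prove that none exists, in time $f(\Lambda)\,n^{O(1)}$ for some computable function $f$.*

*Proof.* Suppose that $X$ is a solution. Compute $AX$ over $A$ by Proposition 19. Restricting to the cycles of $A$ gives $C_\ell X$ for every $\ell\in L(A)$. A connected digraph maps to $A$ if and only if it maps to one of these cycles. So, by Corollary 4, $X'$ is a solution if and only if $C_\ell X'=C_\ell X$ for all $\ell\in L(A)$.

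A connected FDS is determined by its cycle length $m$ and by the primitive cyclic word $w$ of trees that repeats around its cycle. We denote it $C_m(w)$, where the length of $w$ divides $m$. By [17, Section 2.2],
$$C_\ell\cdot C_m(w)=(\ell\wedge m)\,C_{\ell\vee m}(w).$$
Let $x_{w,m}$ be the number of components $C_m(w)$ of $X'$. We need only consider $m\le|X|$ and the words $w$ that occur in the systems $C_\ell X$. Let $b_{\ell,w,m'}$ be the known number of components $C_{m'}(w)$ of $C_\ell X$. The conditions on $X'$ become
$$\sum_{m:\ \ell\vee m=m'}(\ell\wedge m)\,x_{w,m}=b_{\ell,w,m'}\qquad\text{for all }\ell,w,m',$$
to be solved in nonnegative integers.

Unknowns that occur in the same equation have the same $w$ and the same value of $m\vee\Lambda$. So the system splits into independent blocks. Within a block, $m=(m\vee\Lambda)(m\wedge\Lambda)/\Lambda$ is determined by $m\wedge\Lambda$. Hence a block has at most as many unknowns as $\Lambda$ has divisors. By Lenstra's theorem [13], an integer program with $k$ unknowns is solvable in polynomial time multiplied by a computable function of $k$. Applying this to each block concludes the proof. ∎

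For comparison, the algorithm of [2] treats $AX=B$ when $A$ and $B$ are sums of cycles. It also counts the solutions, but its exponent grows with the number of divisors of $\Lambda$.

## 7 Conclusion

We have made Lovász's theorems on roots and cancellation algorithmic, at exactly the cost of isomorphism testing. For digraphs, the complexity of every fixed univariate equation is governed by the periods of its coefficients. For FDSs, every fixed equation is solvable in polynomial time.

Several questions remain. Theorem 8 holds in every signature, but outside digraphs we only recover $X$ when the base has a loop. Can one divide efficiently by every cancellative structure?

The tractable side of Theorem 11 contains trivial problems, such as $X=B$, as well as problems equivalent to graph isomorphism. It would be interesting to know exactly which polynomials are of each kind.

Finally, our method needs the coefficients to be known, so it does not address factorisation, where both factors are unknown. The identities between types are still available in that setting, and they may help to find factors in classes without unique factorisation.
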